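\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand{\ov}{\overline}

\title[A short proof of the Parker--Saunders theorem]{A short proof of the Parker--Saunders theorem on normal subsets of odd-order elements}
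\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a normal subset of odd-order elements in a finite group. Parker and Saunders proved that $\gen{K}$ is soluble whenever $K^2$ lies in the rational closure of $K$. We give a much shorter proof, which needs no machine calculation.
\end{abstract}

\maketitle

\section{Introduction}

A conjugacy class of a finite group whose square meets few classes tends to generate a soluble subgroup. Guralnick and Navarro \cite{GN} proved this when the square is a single class. Beltr\'an, Camina, Felipe and Melchor \cite{BCFM} studied higher powers, and Parker and Saunders \cite{PS22} treated normal subsets of elements of prime order $p$ whose square consists of $p$-elements.

For a normal subset $K$ of a finite group $G$, put $K^2=\{xy\mid x,y\in K\}$, and let
$$
 \mathbf D_K=\{y\in G\mid \gen{y}=\gen{x}\text{ for some }x\in K\}
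$$
be the \emph{rational closure} of $K$. Our subject is the main theorem of \cite{PS}.

\begin{introthm}[Parker--Saunders]\label{main}
Let $K$ be a normal subset of a finite group $G$. If every element of $K$ has odd order and $K^2\subseteq\mathbf D_K$, then $\gen{K}$ is soluble.
\end{introthm}

The case $K=G$ is the Feit--Thompson Theorem. If $a$ is a fixed-point-free automorphism of odd order of a group $N$, then the case $K=aN$ shows that $N$ is soluble, and we know of no proof of this that avoids the classification of the finite simple groups (see \cite{Rowley}). Like \cite{PS}, we use the classification.

Our starting point is that, by Galois conjugation, the product of two conjugate elements of $\mathbf D_K$ lies in $\mathbf D_K$. Thus constructions with such products can be \emph{iterated}. Apply this in a minimal counterexample with socle $N$. If $N$ is not simple, repeated multiplication by commutators puts a whole coset of $N$ inside $\mathbf D_K$. If no non-trivial element of $\mathbf D_K$ commutes with an involution, repeated multiplication by involutions does the same, unless there is a strongly embedded subgroup. But these cosets contain elements of even order. It follows quickly that $N$ is simple and that a non-trivial element of $\mathbf D_K$ lies in the soluble radical of an involution centralizer. Little case analysis then remains, and the classical and exceptional groups of rank at least $2$ are handled together.

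In this way we dispense with the {\sc Magma} and {\sc GAP} calculations of \cite{PS}, with the maximal tori and maximal subgroups of $\mathrm E_6(q)$ and ${}^2\mathrm E_6(q)$, with the Glauberman correspondence, with the analysis of trace polynomials over $\GF(3^r)$, and with the main theorem of \cite{PS22}. Besides the classification, we quote theorems of Bender and Gow and standard facts about the simple groups.

No result of \cite{PS} is assumed, but we take several ideas from that paper. These are the first reduction (Lemma~\ref{reduction}), the identity $(at)^2=aa^t$ for an involution $t$ and its use in reaching parabolic subgroups and involution centralizers, and the appeals to the theorems of Borel--Tits and Gow. Lemma~\ref{commutators} develops the wreath product calculation in \cite[Lemma 2.1]{PS}. The Galois invariance of class multiplication is classical, and is used for one special configuration in \cite[Section 3]{PS}. The counting argument in Lemma~\ref{twolocal} and the statement of Lemma~\ref{evencoset} go back to \cite{GN}.

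Section~\ref{sec:prel} draws general consequences from the hypothesis of Theorem~\ref{main}, and Section~\ref{sec:simple} collects what we need about simple groups. The reduction just described occupies Section~\ref{sec:red}. Sections~\ref{sec:alt}, \ref{sec:rank2} and \ref{sec:rank1} eliminate the possible socles, and Section~\ref{sec:proof} concludes the proof.

\subsection{Notation}
All groups are finite. We write $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$ and $Y^\#=Y\setminus\{1\}$. The largest soluble normal subgroup of $H$ is $\Sol(H)$. It centralizes every component (subnormal quasisimple subgroup) of $H$. An element $x$ is \emph{real} if it is conjugate to $x^{-1}$, and \emph{rational} if it is conjugate to every generator of $\gen{x}$. We identify a non-abelian simple group with its group of inner automorphisms.

\section{Preliminary results}\label{sec:prel}

In this section $G$ and $K$ satisfy the hypothesis of Theorem~\ref{main}, and $D=\mathbf D_K$. So $D$ is a normal subset of odd-order elements, and if $a\in D$ then $D$ contains every generator of $\gen{a}$.

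The hypothesis passes to subgroups and quotients. Indeed, $\mathbf D_{K\cap H}=D\cap H$ for $H\le G$, and $\ov D\subseteq\mathbf D_{\ov K}$ in any quotient $\ov G$. The results below may therefore be applied in any section of $G$.

Recall from \cite[Theorem 4.2.12]{Gor} that, for elements of any finite group $G$,
\begin{equation}\label{frob}
 z\in x^Gy^G\quad\Longleftrightarrow\quad
 \sum_{\chi\in\Irr(G)}\frac{\chi(x)\chi(y)\chi(z^{-1})}{\chi(1)}\ne0 .
\end{equation}

\begin{Lem}\label{galois}
Let $a\in D$. Then
\begin{enumerate}[(i)]
\item $(a^G)^2\subseteq D$; and
\item if $a$ is rational, then $\gen{a^G}$ has odd order.
\end{enumerate}
\end{Lem}

\begin{proof}
For $k$ coprime to $\abs{G}$, set $K_k=\{x^k\mid x\in K\}$. These are normal subsets whose union is $D$. The Galois automorphism which raises $\abs{G}$th roots of unity to their $k$th powers takes the sum in \eqref{frob} for $(x,y,z)$ to the sum for $(x^k,y^k,z^k)$. Hence
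$$
 K_kK_k=\{z^k\mid z\in K^2\}\subseteq D,
$$
which gives (i). If $a$ is rational, then $a^G\subseteq K_k$ for every $k$, and so $a^GD\subseteq D$. Iterating, we obtain $\gen{a^G}=\gen{a^G}a\subseteq D$, and (ii) follows.
\end{proof}

The next two lemmas are the ones that will produce whole cosets inside $D$.

\begin{Lem}\label{commutators}
Suppose that $c\in D$ and that $X\le G$ centralizes both $X^c$ and $X^{c^2}$. Then $c^2[x,y]\in D$ for all $x,y\in X$.
\end{Lem}

\begin{proof}
Put $a=c^2$. Since $x$ commutes with $x^c$,
$$
 [c,xx^c]=(x^cx^a)^{-1}xx^c=(x^a)^{-1}x=[a,x].
$$
So $c[a,x]$ is conjugate to $c$. The same holds for $c[a,y]$, and hence for $[a,y]c$. By Lemma~\ref{galois}(i), $D$ contains $[a,y]c\cdot c[a,x]$ and therefore also its conjugate
$$
 a[a,x][a,y]=a(x^{-1}y^{-1})^axy=x^{-1}y^{-1}axy .
$$
Here we have used that $x$ commutes with $y^a$. The last element is conjugate to $axyx^{-1}y^{-1}$. Now replace $x$ and $y$ by their inverses.
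\end{proof}

A proper subgroup $M$ of $G$ is \emph{strongly embedded} if $\abs{M}$ is even and $\abs{M\cap M^g}$ is odd for all $g\in G\setminus M$.

\begin{Lem}\label{involutions}
Suppose that no element of $D^\#$ commutes with an involution. Then either
\begin{enumerate}[(i)]
\item $D^\#t\subseteq D^\#$ for every involution $t\in G$; or
\item some element of $D^\#$ is a product of two involutions, and $G$ has a strongly embedded subgroup.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a\in D^\#$ and let $t$ be an involution. Then $(at)^2=aa^t\in D$. If $at$ has odd order, it follows that $at\in D^\#$. Otherwise $(at)^2$ commutes with the involution in $\gen{at}$, and so $(at)^2=1$. Thus
\begin{equation}\label{dichotomy}
 at\in D^\#\quad\text{or}\quad at\text{ is an involution.}
\end{equation}

Assume that (i) fails. By \eqref{dichotomy}, there is an involution $s$ for which the set $\Delta$ of involutions $t$ with $st\in D^\#$ is non-empty. Let $t\in\Delta$, and let $u\ne t$ be an involution commuting with $t$. If $su$ were an involution, then $u$ would commute with $s$ and hence with $st\in D^\#$. So \eqref{dichotomy}, applied to $su=(st)(tu)$, gives $u\in\Delta$. As $s\notin\Delta$, the commuting graph on the involutions of $G$ is disconnected.

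The rest is standard. The involutions of a Sylow $2$-subgroup lie in one connected component, since one of them is central. Hence $G$ permutes the components transitively. The stabilizer $M$ of a component $\Gamma$ is a proper subgroup containing a Sylow $2$-subgroup whose involutions lie in $\Gamma$. By Sylow's Theorem all the involutions of $M$ lie in $\Gamma$, and so $M$ is strongly embedded.
\end{proof}

\begin{Lem}\label{twolocal}
Suppose that $a\in D$ normalizes a subgroup $B$ which has a normal Sylow $2$-subgroup $U$ with $B/U$ abelian. Then $a$ commutes with no involution of $[B,a]$.
\end{Lem}

\begin{proof}
Put $C=a^B$, let $w\in C^2$, and use bars for images in $B\gen{a}/U$. As $\ov B$ is abelian and $\gen{a^2}=\gen{a}$, the $\ov B$-conjugates of $\ov a^2$ form the coset $\ov a^2[\ov B,\ov a]$, which contains $\ov w$. So $w$ is $B$-conjugate to an element of $a^2U$. Now $w$ has odd order by Lemma~\ref{galois}(i), and the odd-order elements of $a^2U$ are $U$-conjugate to $a^2$ by Hall's Theorem in $U\gen{a}$. Thus $C^2\subseteq(a^2)^B$, and $\abs{C^2}\le\abs{C}$.

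It follows that $a^bC=C^2=aC$, and so $[a,b]C=C$, for every $b\in B$. Therefore $[B,a]a\subseteq C$. In particular, $ta$ has odd order for all $t\in[B,a]$, which proves the lemma.
\end{proof}

\begin{Cor}\label{twogroups}
Suppose that $a\in D$ normalizes a $2$-subgroup $U$. If $a$ is real, or if $\abs{Z(U)}=2$, then $a$ centralizes $U$.
\end{Cor}

\begin{proof}
If $a$ is real, then $a^{-1}a^u\in D\cap U\subseteq\{1\}$ for all $u\in U$. If $\abs{Z(U)}=2$, then Lemma~\ref{twolocal} shows that the normal subgroup $[U,a]$ of $U$ meets $Z(U)$ trivially, and so $[U,a]=1$.
\end{proof}

\section{Facts about simple groups}\label{sec:simple}

We regard $\Sp_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\Alt(6)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we do not count the Tits group ${}^2\mathrm F_4(2)'$ as a group of Lie type. The \emph{rank} and the \emph{diagram} of a group of Lie type are those of its $BN$-pair. The letter $q$ denotes the parameter in its usual name, as in $\PSU_n(q)$ or ${}^3\mathrm D_4(q)$.

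\begin{Thm}[Bender \cite{Bender}]\label{bender}
A non-abelian simple group with a strongly embedded subgroup is isomorphic to $\PSL_2(q)$, $\PSU_3(q)$ or ${}^2\mathrm B_2(q)$, where $q\ge4$ is a power of $2$.
\end{Thm}

\begin{Thm}[Gow {\cite[Theorem 2]{Gow}}]\label{gow}
Let $S$ be a simple group of Lie type in characteristic $p$. If $a\in S$ and $p$ does not divide $\abs{C_S(a)}$, then $(a^S)^2$ contains every non-identity $p'$-element of $S$.
\end{Thm}

\begin{Lem}\label{lie}
Let $S$ be a simple group of Lie type in characteristic $p$.
\begin{enumerate}[(i)]
\item If $1\ne R=O_p(N_S(R))$, then $N_S(R)$ is a parabolic subgroup.
\item If $Q$ is a proper parabolic subgroup, then $C_{\Aut(S)}(O_p(Q))$ is a $p$-group. The group $L_Q=O^{p'}(Q)/O_p(Q)$ is a central product of groups of Lie type in characteristic $p$, one for each connected component of the subdiagram belonging to $Q$.
\item If $p$ is odd, $S$ has rank at least $2$ and $t\in S$ is an involution, then $O^{p'}(C_S(t))$ is a non-trivial central product of groups of Lie type in characteristic $p$.
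\item A soluble factor in (ii) or (iii) has type $\mathrm A_1(2)$, ${}^2\mathrm A_2(2)$, ${}^2\mathrm B_2(2)$ or $\mathrm A_1(3)$. The derived group of any other factor is quasisimple of order divisible by $p$.
\item If $q=2$ and $U$ is a Sylow $2$-subgroup of $S$, then either $\abs{Z(U)}=2$, or $S$ is $\Sp_{2m}(2)$ or $\mathrm F_4(2)$ and $N_{\Aut(S)}(U)$ is a $2$-group.
\end{enumerate}
\end{Lem}

\begin{proof}
These are standard, and we refer to \cite{GLS}. Part (i) is the Borel--Tits Theorem, Corollary 3.1.5. See Theorem 2.6.5 and Corollary 3.1.4 for (ii), Theorem 4.2.2 and Table 4.5.1 for (iii), Theorem 2.2.7 for (iv), and Theorems 3.3.1 and 2.5.12 for (v).
\end{proof}

\begin{Lem}\label{three}
Let $S$ be a simple group of Lie type of rank at least $2$ with $q=3$. Suppose that $Q$ is a parabolic subgroup with $L_Q$ of type $\mathrm A_1(3)$, or that $S$ has type $\mathrm D_4(3)$ and $Q$ belongs to the three end nodes. Then either $\abs{Z(O_2(L_Q))}=2$, or $Q$ has four Sylow $3$-subgroups and induces $\Sym(4)$ on them.
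\end{Lem}

\begin{proof}
In the first case, let $\alpha$ be the simple root belonging to $Q$, and let $\beta$ be a neighbour of $\alpha$ in the Dynkin diagram of the algebraic group. If $\gen{\beta,\alpha^\vee}$ is odd, then $h_\alpha(-1)$ inverts the root subgroup $X_\beta$. It is therefore non-trivial in $S$, and $L_Q\cong\SL_2(3)$. Otherwise $S$ is untwisted and $\gen{\alpha,\beta^\vee}=-1$. Then $h_\beta(-1)\in Q$ inverts $X_\alpha$, so $Q$ induces $\PGL_2(3)\cong\Sym(4)$.

In the second case the three factors are $\SL_2(3)$, as above. Their central involutions $h_\alpha(-1)$ act in the same way on every root subgroup, so they coincide in $S$. Thus $O_2(L_Q)$ is extraspecial.
\end{proof}

\begin{Lem}\label{evencoset}
If $S$ is a non-abelian simple group and $b\in\Aut(S)$, then $bS$ contains an element of even order.
\end{Lem}

\begin{proof}
As $\abs{S}$ is even, this is clear when $\Out(S)$ is a $2$-group. Otherwise $S$ is of Lie type. Then $\Aut(S)$ permutes the ordered pairs of opposite Borel subgroups, and $S$ is transitive on them. So some element of $bS$ interchanges two opposite Borel subgroups, and this element has even order.
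\end{proof}

\begin{Lem}\label{tables}
Suppose that $S$ is $\Alt(m)$ with $m\ge5$, a sporadic simple group, $\PSU_3(3)$ or ${}^2\mathrm F_4(2)'$, and let $t\in S$ be an involution. Then every odd-order element of $\Sol(C_S(t))$ is rational in $S$.
\end{Lem}

\begin{proof}
If $S=\Alt(m)$, then $\Sol(C_S(t))$ is a normal subgroup of $C_{\Sym(m)}(t)\cong(2\wr\Sym(j))\times\Sym(m-2j)$, where $t$ moves $2j$ points. Modulo a normal $2$-subgroup it therefore embeds in $\Sym(4)\times\Sym(4)$, and its odd-order elements have order $1$ or $3$. Such elements commute with an odd permutation, as $m\ge5$, and so they are rational in $S$.

For the sporadic groups we read the centralizers from \cite[Tables 5.3a--z]{GLS}. The group $\Sol(C_S(t))$ is a $2$-group except for one class of involutions in each of $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm J_4$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ and $\mathrm{Fi}_{24}'$. There it is a $\{2,3\}$-group with elementary abelian Sylow $3$-subgroups. In every sporadic group the classes of elements of order $3$ have distinct centralizer orders \cite{ATLAS}, and so they are rational.

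Finally, $\abs{C_S(t)}=2^5\cdot3$ in $\PSU_3(3)$, and $\abs{C_S(t)}$ is $2^{11}\cdot5$ or $2^9\cdot3$ in ${}^2\mathrm F_4(2)'$. All elements of order $3$ or $5$ in these two groups are rational \cite{ATLAS}.
\end{proof}

We end the section with a character estimate.

\begin{Lem}\label{estimate}
Let $S=\PSL_2(q)$, where $q=r^m$ with $r$ and $m$ odd and $m\ge3$. Suppose that $G=S\gen{a}\le\Aut(S)$, that $\abs{G:S}=m$ and that $\abs{C_S(a)}\le r$. Then $(a^G)^2$ contains an element of even order.
\end{Lem}

\begin{proof}
By Lemma~\ref{evencoset} there is $z\in a^2S$ of even order. The involution in $\gen{z}$ lies in $S$, where its centralizer has order $q\pm1$. Hence $\abs{C_G(z)}\le m(q+1)$. Also $\abs{C_G(a)}\le mr$.

Consider the sum \eqref{frob} with $x=y=a$. The $m$ linear characters of $G$ each contribute $1$. Let $\chi\in\Irr(G)$ be non-linear. Then $\chi(1)\ge(q-1)/2$, since this bound holds for the non-trivial irreducible characters of $S$ \cite[\S38]{Dornhoff}. As $zS$ generates $G/S$, the products of $\chi$ with the $m$ linear characters are distinct if $\chi(z)\ne0$. Column orthogonality gives $m+m\abs{\chi(z)}^2\le m(q+1)$, so $\abs{\chi(z)}\le\sqrt q$. It also shows that the sum of $\abs{\chi(a)}^2$ over the non-linear $\chi$ is at most $m(r-1)$. Now $\sqrt q\ge r^{3/2}\ge2r-1$, as $r\ge3$. So the contribution of the non-linear characters has absolute value at most
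$$
 m\,\frac{2(r-1)\sqrt q}{q-1}\le m\,\frac{q-\sqrt q}{q-1}<m .
$$
Hence the sum is non-zero and $z\in(a^G)^2$.
\end{proof}

\section{The structure of a minimal counterexample}\label{sec:red}

From now on $(G,K)$ is a counterexample to Theorem~\ref{main} with $\abs{G}$ minimal, $D=\mathbf D_K$, and $N$ is a minimal normal subgroup of $G$. Note that $D^\#$ is non-empty.

\begin{Lem}\label{reduction}
The following hold.
\begin{enumerate}[(i)]
\item If $H<G$, then $D\cap H\subseteq\Sol(H)$. In particular, $D\cap H$ centralizes every component of every quotient of $H$.
\item $N$ is a direct product of non-abelian simple groups, and $C_G(N)=1$.
\item $G=N\gen{a}$ for every $a\in D^\#$. In particular, $\abs{G:N}$ is odd.
\end{enumerate}
\end{Lem}

\begin{proof}
If $H<G$, then $\gen{K\cap H}$ is soluble by minimality. It is normal in $H$ and contains $D\cap H$, so (i) holds. It follows that $G=\gen{K}$, and then minimality shows that every proper quotient of $G$ is soluble. Hence $N$ is not soluble. So $N$ is a direct product of non-abelian simple groups and embeds in $G/C_G(N)$, which gives (ii). If $a\in D$ and $H=N\gen{a}<G$, then $[N,a]\le N\cap\Sol(H)=1$, and so $a=1$. This is (iii).
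\end{proof}

Let $n$ be the number of simple factors of $N$. By Lemma~\ref{reduction}(iii), every element of $D^\#$ permutes them as an $n$-cycle. In particular, $n$ is odd.

\begin{Lem}\label{nocoset}
If $a\in D^\#$, then $aN\not\subseteq D$.
\end{Lem}

\begin{proof}
Let $S$ be a simple factor of $N$. By Lemma~\ref{evencoset}, there is $x\in S$ such that $a^nx$ induces an automorphism of even order on $S$. The element $(ax)^n=a^nx^{a^{n-1}}\cdots x^ax$ induces the same automorphism, because $x^{a^i}$ centralizes $S$ for $0<i<n$. So $ax$ has even order.
\end{proof}

\begin{Prop}\label{simple}
The group $N$ is simple.
\end{Prop}

\begin{proof}
Suppose that $n\ge3$. Let $a\in D^\#$, write $a=c^2$ with $c\in\gen{a}$, and let $S$ be any simple factor of $N$. Then $c\in D^\#$, and the factors $S$, $S^c$ and $S^{c^2}$ are distinct. By Lemma~\ref{commutators}, $a[x,y]\in D$ for all $x,y\in S$, and $a[x,y]\ne1$ since $a\notin N$. Thus $D^\#$ is closed under right multiplication by the commutators of each simple factor. These generate $N$, so $aN\subseteq D$, contrary to Lemma~\ref{nocoset}.
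\end{proof}

We may now regard $G$ as a subgroup of $\Aut(N)$. The involutions of $G$ lie in $N$ and generate it.

\begin{Prop}\label{central}
Some element of $D^\#$ commutes with an involution.
\end{Prop}

\begin{proof}
Suppose not, and let $a\in D^\#$. If Lemma~\ref{involutions}(i) holds, then $aN\subseteq D$, contrary to Lemma~\ref{nocoset}. So Lemma~\ref{involutions}(ii) holds. Then $D^\#$ meets $N$, so $G=N$ by Lemma~\ref{reduction}(iii), and $G$ is one of the groups in Theorem~\ref{bender}. As $\abs{C_G(a)}$ is odd, Theorem~\ref{gow} and Lemma~\ref{galois}(i) show that $D$ contains all the non-identity elements of odd order. But in each of these groups the normalizer of a Sylow $2$-subgroup $U$ contains an element of order $q-1$ which is inverted by the Weyl group and does not centralize $U$. This contradicts Corollary~\ref{twogroups}.
\end{proof}

\section{The alternating and sporadic groups}\label{sec:alt}

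\begin{Prop}\label{notalt}
The group $N$ is not an alternating group, a sporadic group, $\PSU_3(3)$ or ${}^2\mathrm F_4(2)'$.
\end{Prop}

\begin{proof}
Otherwise $\Out(N)$ is a $2$-group, and so $G=N$. By Proposition~\ref{central} and Lemma~\ref{reduction}(i), some $a\in D^\#$ lies in $\Sol(C_G(t))$ for an involution $t$. Then $a$ is rational by Lemma~\ref{tables}, and Lemma~\ref{galois}(ii) says that $G=\gen{a^G}$ has odd order, which is false.
\end{proof}

\section{Groups of Lie type of rank at least 2}\label{sec:rank2}

In this section we suppose that $N$ is of Lie type in characteristic $p$ and has rank at least $2$. We first find an element of $D^\#$ which normalizes a Borel subgroup, and then show that it normalizes all of them.

\begin{Lem}\label{psubgroup}
Suppose that $H<G$ and $a\in D\cap H$. Let $L\ne1$ be a normal subgroup of a quotient $\ov H$ of $H$, and assume that $L$ is one of the central products in Lemma~\ref{lie}(ii) or (iii). Then either $\ov a$ normalizes a non-trivial $p$-subgroup of $L$, or $p=2$ and $L$ is soluble.
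\end{Lem}

\begin{proof}
We use Lemma~\ref{lie}(iv). If $L$ is not soluble, then it has a component of order divisible by $p$, and $\ov a$ centralizes this component by Lemma~\ref{reduction}(i). If $L$ is soluble and $p$ is odd, then $p=3$ and $L$ is a $\{2,3\}$-group of order divisible by $3$. A Hall $2'$-subgroup of $L\gen{\ov a}$ containing $\ov a$ then meets $L$ in a Sylow $3$-subgroup normalized by $\ov a$.
\end{proof}

\begin{Lem}\label{borel}
Some element of $D^\#$ normalizes a Sylow $p$-subgroup of $N$.
\end{Lem}

\begin{proof}
By Proposition~\ref{central}, some $a\in D^\#$ commutes with an involution $t$. Then $a$ normalizes a non-trivial $p$-subgroup of $N$. For $p=2$ take $\gen{t}$, and for odd $p$ apply Lemma~\ref{psubgroup} to $H=C_G(t)$ and $L=O^{p'}(C_N(t))$.

Let $R$ be a maximal $a$-invariant $p$-subgroup of $N$ and put $Q=N_N(R)$. Then $R=O_p(Q)$, so $Q$ is a proper parabolic subgroup by Lemma~\ref{lie}(i). If $L_Q=1$, then $R$ is a Sylow $p$-subgroup and we are done. Otherwise Lemma~\ref{psubgroup}, applied to $N_G(R)/R$, and the maximality of $R$ show that $p=2$ and that $L_Q$ is soluble.

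Each factor of $L_Q$ now has rank one. It permutes its Sylow $2$-subgroups $2$-transitively and has an involution which moves one of them, so any two of them are interchanged by an involution. Let $U$ be a Sylow $2$-subgroup of $Q$, and hence of $N$. Working factor by factor, we find $x\in Q$ with $x^2\in R$ and $U^{ax}=U$. Then $U$ is normalized by
$$
 (ax)^2x^{-2}=aa^{x^{-1}}\in D .
$$
By Lemma~\ref{lie}(ii), $a$ does not centralize $R$, so $a$ is not real by Corollary~\ref{twogroups}. Hence $aa^{x^{-1}}\ne1$.
\end{proof}

\begin{Prop}\label{notrank2}
The group $N$ is not of Lie type of rank at least $2$.
\end{Prop}

\begin{proof}
By Lemma~\ref{borel}, some $a\in D^\#$ normalizes a Sylow $p$-subgroup $U$ of $N$. If $q=2$, then $\abs{Z(U)}=2$ by Lemma~\ref{lie}(v). So $a$ centralizes $U$ by Corollary~\ref{twogroups}, contrary to Lemma~\ref{lie}(ii). Hence $q\ge3$.

Let $B$ be any Borel subgroup normalized by $a$, for instance $N_N(U)$. Then $a$ permutes the minimal parabolic subgroups properly containing $B$, and so acts on the diagram. Since $a$ has odd order, an orbit is either a single node or the set of three end nodes of $\mathrm D_4$. Let $Q>B$ be the parabolic subgroup belonging to an orbit. Then $Q<N$ and $a\in N_G(Q)<G$.

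We claim that $a$ normalizes every Sylow $p$-subgroup of $L_Q$, and hence every Borel subgroup contained in $Q$. The factors of $L_Q$ are all of the same type, which is $\mathrm A_1(q^i)$, ${}^2\mathrm A_2(q)$ or ${}^2\mathrm B_2(q)$. If they are quasisimple, then $a$ centralizes $L_Q$ by Lemma~\ref{reduction}(i). Otherwise they have type $\mathrm A_1(3)$, and Lemma~\ref{three} leaves two possibilities.

If $\abs{Z(O_2(L_Q))}=2$, then $a$ centralizes $O_2(L_Q)$ by Corollary~\ref{twogroups}, applied in $N_G(Q)/O_3(Q)$. Since $O_2(L_Q)$ is transitive on the Sylow $3$-subgroups of $L_Q$ and $a$ normalizes one of them, it normalizes them all. In the other case $N_G(Q)$ induces $\Sym(4)$ on the four Sylow $3$-subgroups. The $3$-cycles of $\Sym(4)$ are rational and generate $\Alt(4)$, so $a$ acts trivially by Lemma~\ref{galois}(ii). This proves the claim.

Call two Borel subgroups adjacent if they lie in a common parabolic subgroup belonging to a single node. We have shown that if $a$ normalizes a Borel subgroup, then it normalizes all the adjacent ones. The adjacency graph is connected, because these parabolic subgroups over $B$ generate $N$. So $a$ lies in the kernel of the action of $G$ on the Borel subgroups. This kernel meets $N$ trivially and so lies in $C_G(N)=1$, a contradiction.
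\end{proof}

\section{Groups of Lie type of rank one}\label{sec:rank1}

The simple groups of rank one are $\PSL_2(q)$, $\PSU_3(q)$, ${}^2\mathrm B_2(q)$ and ${}^2\mathrm G_2(q)$.

\begin{Lem}\label{mostrank1}
If $N$ is of Lie type of rank one, then $N\cong\PSL_2(q)$ with $q$ odd, and $G>N$.
\end{Lem}

\begin{proof}
By Proposition~\ref{central} and Lemma~\ref{reduction}(i), there are $a\in D^\#$ and an involution $t$ with $a\in\Sol(C_G(t))$.

Suppose that $q$ is even. Then $t$ lies in a unique Sylow $2$-subgroup $U$ of $N$, so $a$ normalizes $U$ and $B=N_N(U)$. The group $B/U$ is cyclic, and all the involutions of $B$ are conjugate in $B$. By Lemma~\ref{twolocal}, the normal subgroup $[B,a]$ of $B$ does not contain $t$, so it has odd order. Hence $[U,a]=1$, contrary to Lemma~\ref{lie}(ii). So $q$ is odd.

If $N={}^2\mathrm G_2(q)$ with $q\ge27$, then $C_G(t)$ is the direct product of $\gen{t}$ with an extension of $\PSL_2(q)$ by field automorphisms acting faithfully. Then $\Sol(C_G(t))=\gen{t}$, a contradiction.

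Suppose that $N=\PSU_3(q)$, so that $q\ge5$ by Proposition~\ref{notalt}. The involutions of $N$ are induced by the reflections in the non-singular vectors of the natural module. Let $t$ belong to the vector $v$, and let the semilinear map $\hat a$ induce $a$. The image of $L=\SU(v^\perp)\cong\SL_2(q)$ is a component of $C_G(t)$, so $a$ centralizes it. As $L$ is perfect, $\hat a$ centralizes $L$. The automorphism of $\GF(q^2)$ associated with $\hat a$ has odd order and fixes the traces of the elements of $L$, which fill $\GF(q)$. So it is trivial, and by Schur's Lemma $\hat a$ acts as a scalar on each of $v^\perp$ and $\gen{v}$. Thus $\hat a$ commutes with the reflection in a non-singular vector $w\in v^\perp$, and the same argument shows that it acts as a scalar on $w^\perp$. The planes $v^\perp$ and $w^\perp$ meet non-trivially and span the module. So $a=1$, a contradiction.

Hence $N=\PSL_2(q)$ with $q$ odd. If $G=N$, then $a$ lies in the dihedral group $C_N(t)$ of order $q\pm1$, and so $\abs{C_N(a)}=(q\pm1)/2$. Theorem~\ref{gow} then gives $t\in(a^G)^2\subseteq D$, which is impossible.
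\end{proof}

\begin{Prop}\label{notrank1}
The group $N$ is not of Lie type of rank one.
\end{Prop}

\begin{proof}
Otherwise, by Lemma~\ref{mostrank1}, $N=\PSL_2(q)$ with $q$ odd, and $m=\abs{G:N}\ge3$ is odd. The group $G$ acts semilinearly on the projective line $\GF(q)\cup\{\infty\}$, and $G\cap\PGL_2(q)=N$. Write $q=r^m$. By Lemma~\ref{reduction}(iii), the field automorphism $\sigma$ associated with any $a\in D^\#$ has order $m$ and fixed field $\GF(r)$. As $a^2\notin N$, Lemma~\ref{galois}(i) gives $(a^G)^2\subseteq D^\#$. We are free to change coordinates by elements of $\PGL_2(q)$.

\medskip
\noindent\textbf{Claim.} \emph{Some element of $D^\#$ fixes exactly one or two points.}
\medskip

Let $a\in D^\#$. If $a$ moves $\infty$, then an involution $s\in N$ interchanges $\infty$ and $\infty^a$, and $aa^s=(as)^2\in D^\#$ fixes $\infty$. So we may choose $a$ to have a fixed point.

Assume that the claim is false. Then $a$ has three fixed points, and we may take $a$ to be $x\mapsto x^\sigma$. Let $\Tr$ be the trace from $\GF(q)$ to $\GF(r)$. Conjugating $a$ by translations gives the maps $x\mapsto x^\sigma+\mu$, where $\mu=\gamma-\gamma^\sigma$ runs through $\ker\Tr$. Conjugating $a$ by $x\mapsto\nu x$, where $\nu$ is a square outside $\GF(r)$, gives $x\mapsto\lambda x^\sigma$ with $\lambda=\nu/\nu^\sigma\ne1$. Hence $D^\#$ contains the products
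$$
 x\mapsto\lambda^\sigma x^{\sigma^2}+\mu\qquad(\mu\in\ker\Tr).
$$
Each of these fixes $\infty$, and therefore at least two points of $\GF(q)$. So the $\GF(r)$-linear map $f(x)=x-\lambda^\sigma x^{\sigma^2}$ is singular and its image contains the hyperplane $\ker\Tr$. The image is then equal to $\ker\Tr$, and
$$
 0=\Tr(f(x))=\Tr\bigl((1-\lambda^\sigma)x^{\sigma^2}\bigr)\qquad\text{for all }x\in\GF(q).
$$
This forces $\lambda=1$, a contradiction which proves the claim.

\medskip
Take $a$ as in the claim. If $a$ fixes just $\infty$, then it has the form $x\mapsto\lambda x^\sigma+\mu$. An element of $C_N(a)$ fixes $\infty$ and cannot fix exactly one further point, as $a$ would fix that point too. So it is a translation $x\mapsto x+\gamma$ with $\lambda\gamma^\sigma=\gamma$, and there are at most $r$ of these.

If $a$ fixes just $0$ and $\infty$, then it has the form $x\mapsto\lambda x^\sigma$. A subgroup of index at most $2$ in $C_N(a)$ fixes both points, and consists of maps $x\mapsto\nu x$ with $\nu\in\GF(r)$ a non-zero square in $\GF(q)$. As $m$ is odd, there are $(r-1)/2$ such $\nu$.

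In both cases $\abs{C_N(a)}\le r$. By Lemma~\ref{estimate}, the subset $(a^G)^2$ of $D$ contains an element of even order, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduction} and Proposition~\ref{simple}, a counterexample of least order has a non-abelian simple normal subgroup $N$. Propositions~\ref{notalt}, \ref{notrank2} and \ref{notrank1} exclude every possibility for $N$ given by the classification of the finite simple groups. So no counterexample exists.
\end{proof}

\end{document}
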